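\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\fM{\mathfrak{M}}
\def\fB{\mathfrak{B}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\wto{\rightharpoonup}
\def\loc{\mathrm{loc}}

\begin{document}

\title[Chern-Simons vortices without weak coupling]{The asymptotic behavior of non-Abelian Chern-Simons vortices without weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study doubly periodic vortices of the Gudnason model as the parameters $\alpha,\beta$ tend to infinity. Y.~Lee classified their behavior when $0<\beta^2-\alpha^2\le C$. We obtain Brezis-Merle type alternatives for every limiting ratio $\beta/\alpha\in(0,\infty)$, and show that this is exactly the range in which the magnetic fields are bounded in $L^1$. The proof applies to Chern-Simons systems of any rank with arbitrary vortex points. We also show that blow up of the first component implies its concentration below an explicit value of the coupling. For vortex number two, we construct solutions for which concentration fails at this value.
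\end{abstract}

\keywords{blow up analysis; non-Abelian Chern-Simons system; Pohozaev identity; residual mass; 35B40; 35J47}
\maketitle

\section{Introduction}\label{sec1}
Vortices in Chern-Simons theories carry both electric and magnetic charge, and in the self-dual case they are described by elliptic systems with exponential nonlinearities. The supersymmetric model of Gudnason \cite{G1,G2} has two parameters $\alpha_n,\beta_n>0$. Put
\[\e_n=\frac1{\alpha_n+\beta_n},\qquad \sigma_n=\frac{\beta_n-\alpha_n}{\alpha_n+\beta_n}\in(-1,1).\]
On a flat torus $\T$, normalized by $|\T|=1$, its vortex equations are (see \cite{HLTY,L})
\begin{equation}\label{main}
-\Delta u_{1,n}=f_{1,n}-\sigma_nf_{2,n}-8\pi\sum_{i=1}^Nm_i\delta_{p_i},\qquad
-\Delta u_{2,n}=f_{2,n}-\sigma_nf_{1,n},
\end{equation}
where the points $p_i$ are distinct, $m_i\in\mathbb N$, and the magnetic fields are
\[f_{j,n}=\e_n^{-2}e^{u_{j,n}}\big\{(1-e^{u_{j,n}})-\sigma_n(1-e^{u_{3-j,n}})\big\},\qquad j=1,2.\]

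Han, Lin, Tarantello and Yang \cite{HLTY} found two solutions of \eqref{main} whenever $\beta_n/\alpha_n>1$ is bounded and $\alpha_n$ is large. Lee \cite{L} classified the behavior of all solutions as $\e_n\to0$, extending the theorem of Choe and Kim \cite{CK} for the Abelian equation. She assumed the weak coupling condition
\begin{equation}\label{weak}
0<\sigma_n\le C\e_n^2 .
\end{equation}
Uniqueness of topological solutions is also known in a weak coupling regime \cite{KL}. For a fixed coupling, such as the $SU(3)$ value $\sigma_n=\frac12$, particular families of solutions have been obtained in \cite{FLL,LY,NT}.

The obstacle to a classification is that $f_{j,n}$ changes sign. Integration of \eqref{main} gives
\begin{equation}\label{flux}
\int_\T f_{1,n}=\frac{8\pi\fM}{1-\sigma_n^2},\qquad \int_\T f_{2,n}=\frac{8\pi\fM\sigma_n}{1-\sigma_n^2},\qquad \fM=\sum_{i=1}^Nm_i,
\end{equation}
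but no $L^1$ bound, and \eqref{weak} was introduced to obtain one. The same difficulty arises for the $SU(3)$ system in $\R^2$. There integrability was proved for radial solutions in \cite{HL}, and the nonradial case is posed as an open problem in \cite{KLL}.

In this paper we replace \eqref{weak} by
\begin{equation}\label{range}
\e_n\to0,\qquad \sigma_n\to\sigma\in(-1,1).
\end{equation}
By \eqref{flux}, no $L^1$ bound is possible if $|\sigma_n|\to1$.

We need some notation. Let $Z=\{p_1,\dots,p_N\}$, and set $m(p_i)=m_i$ and $m(q)=0$ for $q\notin Z$. Let $G$ satisfy $-\Delta G=\delta_0-1$, $\int_\T G=0$, and put
\[u_0=-8\pi\sum_{i=1}^Nm_iG(\cdot-p_i),\qquad w_{j,n}=u_{j,n}-2\ln\e_n .\]
A finite set $\fB_j$ is the \emph{blow up set} of $w_{j,n}$ if $w_{j,n}$ is locally bounded above in $\T\setminus\fB_j$ and each $q\in\fB_j$ is a limit of points $q_n$ with $w_{j,n}(q_n)\to+\infty$. We say that $w_{j,n}$ \emph{blows up} if $\fB_j\ne\emptyset$. We say that it \emph{concentrates} if, in addition, $w_{j,n}\to-\infty$ locally uniformly in $\T\setminus\fB_j$ and $f_{j,n}\wto\sum_{q\in\fB_j}a_q\delta_q$ with $a_q>0$. Finally, $\bar\sigma(\fM)$ denotes the unique root in $(0,1)$ of
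\begin{equation}\label{thr}
\fM\sigma=(1+2\sigma)(1-\sigma^2).
\end{equation}

\begin{theorem}\label{thm1}
Let $(u_{1,n},u_{2,n})$ solve \eqref{main} and assume \eqref{range}. Then $f_{1,n}$ and $f_{2,n}$ are bounded in $L^1(\T)$, and along a subsequence one of the following holds.
\begin{description}
\item[(T)] $u_{1,n},u_{2,n}=O(\e_n^2)$ locally uniformly in $\T\setminus Z$.
\item[(M)] For $(j,\tau)=(1,1)$ or $(j,\tau)=(2,\sigma)$, we have $u_{3-j,n}=\ln(1-\sigma_n)+O(\e_n^2)$ locally uniformly off a finite set. If $\tau=0$, then $\sup_\T w_{j,n}\to-\infty$. Otherwise, either $w_{j,n}$ concentrates with $(1-\sigma^2)a_q>4\pi(1+2\tau m(q))$, or $w_{j,n}-\tau u_0\to\hat w$ in $C^1_\loc(\T\setminus Z)$ (in $C^1(\T)$ if $j=1$), where
\[\Delta\hat w+(1-\sigma^2)^2e^{\hat w+\tau u_0}=8\pi\tau\fM\quad\text{in }\T.\]
\item[(N)] $e^{w_{1,n}}$ and $e^{w_{2,n}}$ are bounded in $L^1(\T)$. Each $w_{j,n}$ has a finite blow up set, and either tends to $-\infty$ uniformly, or concentrates, or converges in $C^1_\loc$ off a finite set. If one component blows up, then at least one concentrates.
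\end{description}
Moreover:
\begin{enumerate}
\item[(i)] Case {\rm(N)}, and case {\rm(M)} with $j=2$, occur only if $\sigma_n>0$ for large $n$.
\item[(ii)] If $\sigma<\bar\sigma(\fM)$ and $w_{1,n}$ blows up, then $w_{1,n}$ concentrates.
\item[(iii)] Let $\sigma=0$. Then either $u_{1,n}\to0$ locally uniformly in $\T\setminus Z$, or $w_{1,n}-u_0$ converges in $C^1(\T)$ to a solution of $\Delta\hat w+e^{\hat w+u_0}=8\pi\fM$, or $w_{1,n}$ concentrates with $a_q\ge8\pi(1+2m(q))$. Also, either $\|u_{2,n}\|_{L^\infty(\T)}\le C|\sigma_n|$ or $\sup_\T w_{2,n}\to-\infty$.
\end{enumerate}
\end{theorem}

Part (iii) contains \cite[Theorem 1.1]{L} and needs no relation between $\sigma_n$ and $\e_n$. It is natural to ask whether (ii) holds for every $\sigma$. It does not, and the threshold is sharp when $\fM=2$.

\begin{theorem}\label{thm2}
Let $\T=\mathbb C/(\mathbb Z+i\mathbb Z)$, $N=1$, $p_1=\frac{1+i}2$ and $m_1=2$. There are $\e_n\to0$, $\sigma_n\to\bar\sigma(2)=0.657\ldots$ and solutions of \eqref{main} such that $w_{1,n}(0)\to+\infty$, while $w_{1,n}$ converges locally uniformly in $\T\setminus\{0,p_1\}$ to a finite limit. Furthermore,
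\[f_{1,n}\wto8\pi\delta_0+c_*\,dx,\qquad f_{2,n}\wto8\pi(1+2\bar\sigma(2))\delta_0,\]
where $c_*>0$ in $\T\setminus\{0,p_1\}$.
\end{theorem}

We deduce Theorem \ref{thm1} from a result for systems of any rank $r$. Let $K_n\to K$ be symmetric $r\times r$ matrices with $K$ positive definite, and let $b_n\to b\in(0,\infty)^r$. Let $\nu=(\nu_1,\dots,\nu_r)$, where each $\nu_i$ is a finite sum of unit Dirac masses, repetitions being allowed. We write $\nu(q)=\nu(\{q\})$ and $Z=\operatorname{supp}\nu$. For $\rho\in\R^r$ put $h_n(\rho)=b_n-K_n\rho$ and $F_{j,n}(\rho)=\rho_jh_{j,n}(\rho)$, and consider
\begin{equation}\label{gen}
-\Delta u_n=K_nf_n-4\pi\nu,\qquad f_n=\e_n^{-2}F_n(\rho_n),\qquad \rho_n=(e^{u_{1,n}},\dots,e^{u_{r,n}}).
\end{equation}
The system \eqref{main} is the case
\[K_n=\begin{pmatrix}1&-\sigma_n\\-\sigma_n&1\end{pmatrix},\qquad b_n=(1-\sigma_n)\one,\qquad \nu=\Big(2\sum_im_i\delta_{p_i},\,0\Big),\]
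where $\one=(1,\dots,1)$. The relativistic self-dual Chern-Simons system of any simple Lie algebra also has the form \eqref{gen}, after the unknowns are shifted by constants so as to symmetrize the Cartan matrix.

For a partition $\{1,\dots,r\}=I\sqcup J$, the \emph{vacuum} $\xi=\xi^I$ is given by $\xi_I=K_{II}^{-1}b_I$ and $\xi_J=0$. We also set
\[\Gamma=-K_{JI}K_{II}^{-1},\qquad \tilde K=K_{JJ}+\Gamma K_{IJ},\qquad\tilde\nu=\nu_J+\Gamma\nu_I,\qquad Z_I=\operatorname{supp}\nu_I .\]
The symbols $h,F,\xi,\Gamma,\tilde K$ refer to $(K,b)$, and carry a subscript $n$ when they refer to $(K_n,b_n)$.

\begin{theorem}\label{thm3}
Let $u_n$ solve \eqref{gen} with $\e_n\to0$. Assume either that the off-diagonal entries of every $K_n$ are nonpositive, or that the system is \eqref{main} and \eqref{range} holds. Then there is a partition $I\sqcup J$ such that, along a subsequence:
\begin{enumerate}
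\item[(i)] $\|\rho_n\|_{L^\infty}+\e_n^{-2}\|\rho_n-\xi_n\|_{L^1}+\|f_n\|_{L^1}\le C$, and $f_n\wto\mu$ as measures. We write $M(q)=\mu(\{q\})/4\pi$.
\item[(ii)] For $j\in J$, $w_{j,n}$ has a finite blow up set $\fB_j$, on which $M_j>0$. With $\fB=\bigcup_{j\in J}\fB_j$, either
\begin{enumerate}
\item[(a)] $w_{j,n}\to-\infty$ locally uniformly in $\T\setminus\fB_j$, and $\mu_j=4\pi\sum_{q\in\fB_j}M_j(q)\delta_q$, or
\item[(b)] $w_{j,n}\to w_j$ in $C^1_\loc(\T\setminus(\fB\cup Z))$, and
\[\mu_j=h_j(\xi)e^{w_j}dx+4\pi\sum_{q\in\fB_j}M_j(q)\delta_q,\qquad-\Delta w_j=(\tilde K\mu_J-4\pi\tilde\nu)_j\ \text{ in }\T.\]
\end{enumerate}
\item[(iii)] For $i\in I$, $u_{i,n}=\ln\xi_{i,n}+O(\e_n^2)$ locally uniformly in $\T\setminus(\fB\cup Z_I)$.
\item[(iv)] For each $q\in\fB$ there is $j\in J$ such that $q\in\fB_j$, $(\tilde KM_J(q))_j>1+\tilde\nu_j(q)$, and $w_{j,n}$ concentrates.
\end{enumerate}
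\end{theorem}

The $L^1$ bound does not come from a sign condition. We read the classical Bogomol'nyi quantization of the energy as a bound for a Ginzburg-Landau functional with finitely many wells. A covering argument as in \cite{BBH} then selects a single well, and Kato's inequality controls the solution near it. The Pohozaev identity contains an indefinite term when $I$ and $J$ are both nonempty. We eliminate this term by comparison with the identities for the entire limits.

For the $SU(3)$ Toda system, where the $L^1$ bound is automatic, the analogue of Theorem \ref{thm3}(iv) is due to Battaglia and Mancini \cite{BaM}. The profile in Theorem \ref{thm2} is modeled on the asymmetric blow up with residual mass of D'Aprile, Pistoia and Ruiz \cite{DPR}; see also \cite{BP,MPW}. In our setting the masses are tied to the coupling by \eqref{flux}.

We do not treat $|\sigma_n|\to1$. We also leave open whether $\bar\sigma(\fM)$ is sharp for $\fM\neq2$, and whether $a_q\ge8\pi$ always holds when $\sigma\ne0$.

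Section \ref{sec2} contains the quoted results and the a priori estimates. Theorems \ref{thm3} and \ref{thm1} are proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
We begin with two known results.

\begin{lemma}[\cite{BM}]\label{BMlem}
If $-\Delta\psi\le C_0e^\psi$ in $B_{2d}$ and $C_0\int_{B_{2d}}e^\psi\le\pi$, then $\psi\le C(d,C_0)$ in $B_d$.
\end{lemma}
Indeed, the Dirichlet potential $\psi_1\ge0$ of $C_0e^\psi$ satisfies $\int e^{3\psi_1}\le C$ by \cite[Theorem 1]{BM}. The function $\psi-\psi_1\le e^\psi$ is subharmonic, hence bounded above in $B_{3d/2}$. So $e^\psi$ is bounded in $L^3(B_{3d/2})$, and the same splitting on that disc gives the claim.

\begin{theorem}[{\cite[Section 2]{UY}}]\label{UYthm}
Let $\vartheta_1,\vartheta_2,\vartheta_3>0$ satisfy $\sum_k\cos^2\pi\vartheta_k+2\prod_k\cos\pi\vartheta_k<1$. Then the Riemann sphere has a conformal metric of curvature $1$ with cone angles $2\pi\vartheta_k$ at three given points, whose developing map has non-abelian monodromy.
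\end{theorem}

Until the end of Section \ref{sec3} we work under the hypotheses of Theorem \ref{thm3}, take $n$ large, and pass to subsequences freely.

If a symmetric positive definite matrix has nonpositive off-diagonal entries, then its principal submatrices have entrywise nonnegative inverses. For such a $K$ it follows that $\Gamma\ge0$, that $\tilde K$ is a matrix of the same kind, and that
\begin{equation}\label{H}
\xi^I_i>0\ \ (i\in I),\qquad h_j(\xi^I)>0\ \ (j\in J),\qquad\text{for every partition } I\sqcup J.
\end{equation}
For \eqref{main} the vacua are $(1,1)$, $(0,1-\sigma)$, $(1-\sigma,0)$, $(0,0)$, and the numbers $h_j(\xi^I)$, $j\in J$, equal $1-\sigma^2$ or $1-\sigma$. Thus \eqref{H} holds in this case too.

Let $W_n(\rho)=\sum_i\rho_ih_{i,n}(\rho)^2$. The zeros of $\lim_nW_n$ in $[0,\infty)^r$ are exactly the vacua.

\begin{lemma}\label{energy}
Every solution of \eqref{gen} satisfies
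\[\int_\T\Big(4\sum_i|\nabla\sqrt{\rho_{i,n}}|^2+\e_n^{-2}W_n(\rho_n)\Big)=4\pi\,b_n\cdot K_n^{-1}\nu(\T).\]
\end{lemma}
\begin{proof}
The functions $\rho_{i,n}$ are smooth, and $\Delta\rho_{i,n}=4|\nabla\sqrt{\rho_{i,n}}|^2-\rho_{i,n}(K_nf_n)_i$ off $Z$. Since $K_n$ is symmetric,
\[\rho_n\cdot K_nf_n=(b_n-h_n(\rho_n))\cdot f_n=b_n\cdot f_n-\e_n^{-2}W_n(\rho_n).\]
Sum over $i$, integrate, and use $K_n\int_\T f_n=4\pi\nu(\T)$.
\end{proof}

\begin{lemma}\label{local}
We have $|\rho_n|+\e_n|\nabla\rho_n|\le C$ in $\T$. Suppose that either $p_n\equiv p\in Z$ and $\nu^0=\nu(p)$, or $\operatorname{dist}(p_n,Z)/\e_n\to\infty$ and $\nu^0=0$. Then, along a subsequence, $\rho_n(p_n+\e_ny)\to\varrho(y)$ locally uniformly in $\R^2$. For each $i$, either $\varrho_i\equiv0$, or $u_{i,n}(p_n+\e_ny)-2\nu_i^0\ln|y|$ converges locally uniformly and $U_i=\ln\varrho_i$ solves
\[-\Delta U_i=(KF(\varrho))_i-4\pi\nu^0_i\delta_0\quad\text{in }\R^2.\]
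\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality, $(\one\cdot\rho)W_n(\rho)\ge(\rho\cdot K_n\rho-b_n\cdot\rho)^2$. Hence $|\rho|^3\le C(1+W_n(\rho))$ on $[0,\infty)^r$. Fix $x_0\in\T$ and let $\hat\rho(y)=\rho_n(x_0+\e_ny)$. By Lemma \ref{energy}, $\sqrt{\hat\rho_i}$ is bounded in $H^1(B_2)$, so $F_n(\hat\rho)$ is bounded in $L^4(B_2)$. The solution of $-\Delta g=K_nF_n(\hat\rho)$ in $B_2$ with zero boundary values is then bounded in $C^{1,1/2}$.

Since the multiplicities are integers, $\hat\rho_i=e^{g_i}|A_i|^2$, where $A_i$ is holomorphic and its zeros are prescribed by $\nu_i$. As $A_i$ is bounded in $L^2(B_2)$, it is bounded in $C^1(B_1)$. This proves the first claim. The rest follows from the same factorization on large discs and the theorems of Montel and Hurwitz.
\end{proof}

\begin{lemma}\label{discs}
There are a subsequence and a set $I$ with the following property, where $\xi_n=\xi_n^I$. For each $\delta>0$ there is $L_\delta$ such that, for large $n$, the set $\{|\rho_n-\xi_n|\ge\delta\}$ is covered by at most $L_\delta$ discs of radius $L_\delta\e_n$.
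\end{lemma}
\begin{proof}
Let $\delta$ be less than half the least distance between two vacua. Suppose $\rho_n(x)$ has distance at least $\delta$ from all vacua. By Lemma \ref{local}, $W_n(\rho_n)\ge c_\delta$ on the disc of radius $c_\delta\e_n$ about $x$. By Lemma \ref{energy}, an $\e_n$-separated set of such points has bounded cardinality. So all such points lie in boundedly many closed discs of radius $\e_n$.

By merging discs that meet, we may take them disjoint, with radii $O(\e_n)$. Their complement in $\T$ is connected, so on it $\rho_n$ stays within $\delta$ of a single vacuum. The complements for two values of $\delta$ intersect when $n$ is large, so this vacuum does not depend on $\delta$. Along a subsequence it does not depend on $n$.
\end{proof}

From now on $I$, $J$ and $\xi_n$ are given by Lemma \ref{discs}. Put
\[z_n=\rho_n-\xi_n,\qquad v_n=(u_{i,n}-\ln\xi_{i,n})_{i\in I},\qquad V_n=(v_n\cdot K_{n,II}^{-1}v_n)^{1/2}.\]

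\begin{proposition}\label{L1}
There are $\delta_0,c,C>0$ such that, in the open set $\{|z_n|<\delta_0\}$,
\begin{equation}\label{kato}
f_{j,n}\ge ce^{w_{j,n}}\quad(j\in J),\qquad-\Delta V_n+c\e_n^{-2}V_n\le C\sum_{j\in J}e^{w_{j,n}} .
\end{equation}
Moreover, $\e_n^{-2}\|z_n\|_{L^1(\T)}+\|f_n\|_{L^1(\T)}\le C$.
\end{proposition}
\begin{proof}
By \eqref{H}, $h_{j,n}(\rho_n)\ge c$ for $j\in J$ if $|z_n|<\delta_0$ and $\delta_0$ is small. This gives the first inequality. It also gives $\rho_{j,n}\le CW_n(\rho_n)$ on this set, whose complement has area $O(\e_n^2)$. Hence, by Lemmas \ref{energy} and \ref{local},
\begin{equation}\label{ew}
\int_\T e^{w_{j,n}}\le C\qquad(j\in J).
\end{equation}

Let $\Xi=\operatorname{diag}(\xi_{i,n})_{i\in I}$. Where $|z_n|<\delta_0$, we have
\[\e_n^2f_{I,n}=-\Xi K_{n,II}\Xi v_n+O(|v_n|^2+|\rho_{J,n}|),\qquad \e_n^2f_{J,n}=O(|\rho_{J,n}|).\]
This set does not meet $Z_I$. After decreasing $\delta_0$, we obtain there
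\[v_n\cdot K_{n,II}^{-1}\Delta v_n=-v_n\cdot\big(f_{I,n}+K_{n,II}^{-1}K_{n,IJ}f_{J,n}\big)\ge\e_n^{-2}\big(cV_n^2-CV_n|\rho_{J,n}|\big).\]
Kato's inequality gives the second part of \eqref{kato} in the sense of distributions.

By Lemma \ref{discs}, a product of boundedly many cutoff functions at scale $\e_n$ gives $\eta\in C^\infty(\T;[0,1])$ with the following properties: it is supported in $\{|z_n|<\delta_0\}$, it equals $1$ outside a set of area $O(\e_n^2)$, and $\int_\T|\Delta\eta|\le C$. Testing \eqref{kato} with $\eta$, we get
\[c\e_n^{-2}\int_\T\eta V_n\le\int_\T V_n|\Delta\eta|+C\sum_{j\in J}\int_\T e^{w_{j,n}}\le C.\]
Together with \eqref{ew} and $|z_n|\le C$, this yields $\|z_n\|_{L^1}\le C\e_n^2$. Finally $|f_n|\le C\e_n^{-2}|z_n|$, because $F_n(\xi_n)=0$.
\end{proof}

\begin{remark}
The argument also applies to an entire solution with $\e=1$ for which the integral in Lemma \ref{energy}, taken over $\R^2$, is finite. Then $\rho$ is bounded and Lipschitz, so it tends to one vacuum at infinity. Testing \eqref{kato} with cutoffs of large annuli gives $F(\rho)\in L^1(\R^2)$. This answers the integrability question of \cite{KLL} for solutions of finite energy.
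\end{remark}

\section{The asymptotic behavior of solutions}\label{sec3}
For $z,M,\nu^0\in\R^r$, define
\[D(z)=z_J\cdot K_{JJ}z_J-z_I\cdot K_{II}z_I,\qquad P(M,\nu^0)=M\cdot(KM-2\nu^0)-2\,\one\cdot M_J .\]
Since $h_I(\xi)=0$ and $\xi_J=0$, the function
\begin{equation}\label{Phi}
\Phi(\rho):=\one\cdot F_J(\rho)+\tfrac12D(\rho-\xi)=h(\xi)\cdot(\rho-\xi)-\tfrac12(\rho-\xi)\cdot K(\rho-\xi)
\end{equation}
has gradient $h(\rho)$. If $\gamma=KM-\nu^0$ satisfies $\gamma_I=0$, then eliminating $M_I$ gives
\begin{equation}\label{red}
\gamma_J=\tilde KM_J-\tilde\nu^0,\qquad P(M,\nu^0)=M_J\cdot(\gamma_J-\tilde\nu^0-2\,\one)-\nu^0_I\cdot K_{II}^{-1}\nu^0_I,
\end{equation}
where $\tilde\nu^0=\nu_J^0+\Gamma\nu_I^0$. Some steps will use the condition
\begin{equation}\label{S}
\text{all $K_n$ have nonpositive off-diagonal entries, or $J=\emptyset$, or ($|J|=1$ and $\nu_I=0$).}
\end{equation}
Lemma \ref{neg} below shows that it always holds along a subsequence. Under \eqref{S}, $\tilde\nu\ge0$ and the principal submatrices of $\tilde K$ have nonnegative inverses.

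We first describe the entire limits.

\begin{lemma}\label{bubble}
Let $\varrho$ and $\nu^0$ be as in Lemma \ref{local}. Then $\varrho-\xi\in L^1(\R^2)$ and $\varrho\to\xi$ at infinity. Put
\[M^0=\frac1{4\pi}\int_{\R^2}F(\varrho),\qquad\gamma^0=KM^0-\nu^0,\qquad J^0=\{j\in J:\varrho_j\not\equiv0\}.\]
\begin{enumerate}
\item[(i)] $\gamma^0_I=0$, $\gamma^0_j\ge1$ for $j\in J^0$, and $M^0_j=0$ for $j\in J\setminus J^0$.
\item[(ii)] $4\pi P(M^0,\nu^0)=\int_{\R^2}D(\varrho-\xi)$. If $J^0=\emptyset$ and $\nu^0_I=0$, then $\varrho\equiv\xi$.
\item[(iii)] Under \eqref{S}, $\gamma_j^0>1$ and $M_j^0>0$ for $j\in J^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{L1} and Fatou's lemma, $\varrho-\xi\in L^1$. Since it is Lipschitz, it tends to $0$ at infinity. In particular $F=F(\varrho)\in L^1\cap L^\infty$.

(i) If $\varrho_i\not\equiv0$, then
\begin{equation}\label{rep}
U_i(y)=2\nu_i^0\ln|y|-\frac1{2\pi}\int_{\R^2}\ln\frac{|y-y'|}{1+|y'|}\,(KF)_i(y')\,dy'+\text{const},
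\end{equation}
because the remainder is harmonic and bounded above by $C\ln(2+|y|)$. Hence $U_i=-(2\gamma_i^0+o(1))\ln|y|$ at infinity. Now use that $U_i\to\ln\xi_i$ for $i\in I$, and that $e^{U_j}\in L^1$ for $j\in J^0$.

(ii) We use the symmetrization method (see \cite{OS}). By \eqref{Phi}, $\nabla(\Phi(\varrho))=\sum F_i\nabla U_i$, summed over those $i$ with $\varrho_i\not\equiv0$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $X(y)=\chi(y/d)y$. By \eqref{rep} and the symmetry of $K$,
\[-\int\Phi(\varrho)\operatorname{div}X=2\int\chi(y/d)\,\nu^0\cdot F-\frac1{4\pi}\iint\frac{(X(y)-X(y'))\cdot(y-y')}{|y-y'|^2}\,F(y)\cdot KF(y').\]
The kernel is bounded uniformly in $d$ and tends to $1$ as $d\to\infty$. Hence $\int\Phi(\varrho)=2\pi M^0\cdot(KM^0-2\nu^0)$, which is the stated identity. If $J^0=\emptyset$ and $\nu_I^0=0$, then $M^0=0$ by (i). The identity then forces $\varrho_I\equiv\xi_I$.

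(iii) Suppose that $E=\{j\in J^0:\gamma_j^0=1\}$ is nonempty. The vector $\lambda=\tilde K_{EE}^{-1}\one$ has positive entries. For $j\in E$, the function $\Omega_j=U_j+(\Gamma(U_I-\ln\xi_I))_j$ satisfies $-\Delta\Omega_j=(\tilde KF_J)_j$ off the origin. Let $\psi(t)$ be the mean of $\sum_{j\in E}\lambda_j(\Omega_j+2t)$ over the circle $|y|=e^t$.

Near infinity, $F_k\ge0$ for $k\in E$, and $F_k=O(|y|^{-2-\eta})$ for $k\in J\setminus E$, with some $\eta>0$. Thus $\psi''\le Ce^{-\eta t}$ for large $t$. The divergence theorem gives $\psi'(t)\to\sum\lambda_j(2-2\gamma^0_j)=0$. So $\psi'\ge-Ce^{-\eta t}$, and $\psi$ is bounded below as $t\to\infty$. On the other hand, Jensen's inequality gives
\[\int_0^\infty e^{\psi(t)/(\one\cdot\lambda)}\,dt\le C\sum_{j\in E}\int_{\R^2}\varrho_j<\infty,\]
a contradiction. Finally, $M^0_{J^0}=\tilde K_{J^0J^0}^{-1}(\gamma^0_J+\tilde\nu^0)_{J^0}$ has positive entries.
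\end{proof}

Let $f_n\wto\mu$, $M(q)=\mu(\{q\})/4\pi$ and $\gamma(q)=KM(q)-\nu(q)$. By Green's formula, $u_n-\int_\T u_n\to G*(K\mu-4\pi\nu)$ in $L^1(\T)$. For $i\in I$, $u_{i,n}$ tends to a constant in measure. Therefore
\begin{equation}\label{muI}
(K\mu-4\pi\nu)_I=0,\qquad(K\mu-4\pi\nu)_J=\tilde K\mu_J-4\pi\tilde\nu .
\end{equation}

\begin{lemma}\label{decomp}
There are finitely many sequences $p_n^a\to q^a$, including the points of $Z$ as constant sequences, such that $|p_n^a-p_n^{a'}|/\e_n\to\infty$ for $a\neq a'$ and
\begin{equation}\label{neck}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup\Big\{|z_n(x)|:x\notin\bigcup_aB_{R\e_n}(p_n^a)\Big\}=0 .
\end{equation}
Denote by $\varrho^a,\nu^a,M^a,\gamma^a,J^a$ the objects that Lemmas \ref{local} and \ref{bubble} attach to $p_n^a$. Then $J^a\neq\emptyset$ unless $p_n^a\in Z$, the measure
\begin{equation}\label{theta}
\theta=\frac{\mu_J}{4\pi}-\sum_aM_J^a\,\delta_{q^a}
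\end{equation}
has nonnegative components, and for every $q\in\T$,
\begin{equation}\label{poho}
P(M(q),\nu(q))=\sum_{q^a=q}P(M^a,\nu^a).
\end{equation}
\end{lemma}
\begin{proof}
Start with the points of $Z$. If \eqref{neck} fails, we find a new sequence, separated from the previous ones, with $\nu^a=0$ and $\varrho^a(0)\ne\xi$. By Lemma \ref{bubble}, $J^a\ne\emptyset$, and so $|KM^a|\ge1$. Since $\|f_n\|_{L^1}\le C$, the process stops. The sign of $\theta$ follows from \eqref{neck} and \eqref{kato}.

Let $\phi_n=\e_n^{-2}\Phi_n(\rho_n)$, where $\Phi_n$ is \eqref{Phi} formed with $(K_n,b_n)$. By Proposition \ref{L1}, $\e_n^{-2}\int_{\{|z_n|<\delta\}}|z_n|^2\le C\delta$. So by \eqref{neck} the quadratic term comes only from the entire limits, and Lemma \ref{bubble}(ii) gives
\begin{equation}\label{philim}
\phi_n\wto\phi:=\one\cdot\mu_J+2\pi\sum_aP(M^a,\nu^a)\delta_{q^a}.
\end{equation}
Take $q=0$ and $X(x)=\chi(x/d)x$ with $d$ small. As before,
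\[-\int\phi_n\operatorname{div}X=\frac12\iint H(x,y)\,f_n(x)\cdot K_nf_n(y)-4\pi\sum_{p\in Z}\int X\cdot\nabla G(x-p)\ \nu(p)\cdot f_n,\]
where $H(x,y)=(X(x)-X(y))\cdot\nabla G(x-y)$ is bounded uniformly in $d$.

We may assume that $|f_n|+|\phi_n|$ converges to a finite measure. Its mass on the annulus $d\le|x|\le\sqrt d$ tends to $0$ with $d$. On $B_d\times B_d$ we have $H=-\frac1{2\pi}+O(d)$, and for all other pairs of points off the annulus we have $H=O(\sqrt d)$. In the last sum, $X\cdot\nabla G(x-p)=O(d)$ if $p\neq0$, while for $p=0$ it is bounded and equals $-\frac1{2\pi}+O(d)$ on $B_d$. Letting $n\to\infty$ and then $d\to0$, we obtain
\[\phi(\{q\})=2\pi M(q)\cdot(KM(q)-2\nu(q)).\]
Comparison with \eqref{philim} gives \eqref{poho}.
\end{proof}

\begin{lemma}\label{neg}
For the system \eqref{main} with $\sigma_n\le0$ for all $n$, we have $2\in I$. In particular, \eqref{S} holds.
\end{lemma}
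\begin{proof}
Suppose $2\in J$. Since $K\mu(\T)=4\pi\nu(\T)$, the relations \eqref{red}, \eqref{muI} and \eqref{theta} give
\[\sum_a\gamma_2^a+(\tilde K\theta(\T))_2=0 .\]
Here $\tilde K$ is $K$ or $1-\sigma^2$, so the last term is nonnegative. If $2\in J^a$, then $\gamma_2^a\ge1$. If $2\notin J^a$, then $M_2^a=0$ and $\gamma_2^a=|\sigma|M_1^a$. This is nonnegative, because either $\varrho^a_1\equiv0$ or $M_1^a=\gamma_1^a+\nu_1^a\ge0$. Hence $2\notin J^a$ for all $a$.

It follows that $\rho_{2,n}\to0$ uniformly and $\mu_2=4\pi\theta_2\ge0$. By \eqref{flux}, $\sigma=0$. But then $h_{2,n}(\rho_n)\to1$ uniformly, so $\int_\T f_{2,n}>0$. This contradicts \eqref{flux}.
\end{proof}

We may thus assume \eqref{S}. The next lemma shows that the sign changes of the other components affect $w_{j,n}$ only by a bounded amount.

\begin{lemma}\label{sub}
For $j\in J$ there are functions $g_n$, bounded in $L^\infty(\T)$, such that
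\[-\Delta(w_{j,n}-g_n)\le Ce^{w_{j,n}}\quad\text{in }\T.\]
\end{lemma}
\begin{proof}
We have $f_{j,n}\le Ce^{w_{j,n}}$ and
\[-\Delta w_{j,n}\le(K_nf_n)_j=\tilde K_{n,jj}f_{j,n}+\sum_{k\in J\setminus\{j\}}\tilde K_{n,jk}f_{k,n}-\sum_{i\in I}\Gamma_{n,ji}(K_nf_n)_i .\]
By \eqref{S}, it suffices to write each $f_{k,n}$ and each $(K_nf_n)_i$ in these sums as a nonnegative measure plus the Laplacian of a uniformly bounded function, with the measure for $(K_nf_n)_i$ equal to zero when $\nu_I=0$.

Fix $R>1$ so large that $|z_n|<\delta_0$ off the discs $B^a=B_{R\e_n}(p_n^a)$, and that $\int_{B_R}F_k(\varrho^a)>0$ whenever $k\in J^a$. This is possible by \eqref{neck} and Lemma \ref{bubble}(iii).

Let $i\in I$ and $\ell_p(x)=2\ln\min\{1,|x-p|/\e_n\}$. Then $\Delta\ell_p=4\pi(\delta_p-\omega_p)$, where $\omega_p$ is a probability measure. By Lemma \ref{local}, $v_{i,n}-\sum_p\nu_i(p)\ell_p$ is uniformly bounded, and
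\[(K_nf_n)_i=4\pi\sum_p\nu_i(p)\omega_p-\Delta\Big(v_{i,n}-\sum_p\nu_i(p)\ell_p\Big).\]

Let $k\in J\setminus\{j\}$. Then $|J|\geq 2$, so the first option in \eqref{S} holds. Off the discs $B^a$ we have $f_{k,n}\ge0$. If $k\notin J^a$, then $h_{k,n}(\rho_n)\ge b_{k,n}-K_{n,kk}\rho_{k,n}>0$ in $B^a$, so $f_{k,n}\ge0$ there too. If $k\in J^a$, we replace $f_{k,n}$ on $B^a$ by its mean, which is positive. The difference has integral zero, is $O(\e_n^{-2})$, and is supported in $B^a$. Its convolution with $G$ is therefore uniformly bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Part (i) follows from Lemma \ref{local} and Proposition \ref{L1}.

\emph{Step 1: the blow up sets.} For $j\in J$, let $\fB_j$ be the set of atoms of the weak limit of $e^{w_{j,n}}dx$. By Lemmas \ref{sub} and \ref{BMlem}, $w_{j,n}$ is bounded above near every point at which this limit has mass below a fixed constant. Hence $\fB_j$ is finite and is the blow up set.

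Let $q\in\fB_j$. If $j\in J^a$ for some $a$ with $q^a=q$, then $M_j(q)\ge M_j^a>0$. Otherwise, for these $a$ and fixed large $R$, the integrals of $e^{w_{j,n}}$ and $|f_{j,n}|$ over $B_{R\e_n}(p_n^a)$ tend to $0$. Then $M_j(q)>0$ by \eqref{kato}.

\emph{Step 2: proof of} (iii). If $q^a\notin\fB\cup Z_I$, then $J^a=\emptyset$ and $\nu_I^a=0$, so $\varrho^a\equiv\xi$. Thus $z_n\to0$ locally uniformly off $\fB\cup Z_I$. On a closed disc $\overline{B_d(x_0)}$ avoiding this set, \eqref{kato} gives $-\Delta V_n+c\e_n^{-2}V_n\le C$. Comparison with $C_1|x-x_0|^2+C_2\e_n^2$ yields $V_n(x_0)\le C_2\e_n^2$.

\emph{Step 3: proof of} (ii). By Steps 1 and 2,
\begin{equation}\label{fb}
f_n\text{ is locally uniformly bounded in }\T\setminus(\fB\cup Z_I).
\end{equation}
So $w_{j,n}-\int_\T w_{j,n}$ converges in $L^1(\T)$ and in $C^1_\loc(\T\setminus(\fB\cup Z))$. The means are bounded above by \eqref{ew}. If they converge, we get (b) from dominated convergence and \eqref{muI}. Suppose they tend to $-\infty$. Locally off $\fB_j$ we have $-\Delta(w_{j,n}-g_n)\le C$, and the mean value inequality gives (a).

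In case (b), the mean of $w_j$ over $\partial B_s(q)$ is $-(2\gamma_j(q)+o(1))\ln s$ as $s\to0$. Since $e^{w_j}\in L^1$, Jensen's inequality shows that
\begin{equation}\label{res}
\text{in case (b),}\quad\gamma_j(q)\le1\quad\text{for all }q\in\T.
\end{equation}

\emph{Step 4: proof of} (iv). Let $q\in\fB$, and insert \eqref{red} into \eqref{poho}. Among the $a$ with $q^a=q$, exactly one has $\nu^a=\nu(q)$ if $q\in Z$, and all the others have $\nu^a=0$. So the terms $\nu_I\cdot K_{II}^{-1}\nu_I$ cancel. Using \eqref{theta}, we find
\[M_J(q)\cdot(\gamma_J(q)-\one)=\sum_{q^a=q}M_J^a\cdot\big(\gamma_J^a-\one+\tilde\nu(q)-\tilde\nu^a\big)+\theta(\{q\})\cdot(\tilde\nu(q)+\one).\]
By Lemma \ref{bubble}(iii), all terms on the right are nonnegative, and one is positive because $M_J(q)\ne0$. Hence some $j\in J$ has $M_j(q)>0$ and $\gamma_j(q)>1$. Then $q\in\fB_j$, and by \eqref{res} this $j$ satisfies (a).
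\end{proof}

We now return to \eqref{main} and determine the mass that is needed for concentration to fail.

\begin{lemma}\label{cost}
Consider \eqref{main} with $I=\emptyset$. If $w_{1,n}$ satisfies {\rm(b)} and $q\in\fB_1$, then $M_2(q)\ge2+4\sigma$.
\end{lemma}
\begin{proof}
By Lemma \ref{neg}, $\sigma_n>0$. Write $(x,y)=M(q)$ and $k=\nu_1(q)\in\{0,2,4,\dots\}$, and suppose that $y<2+4\sigma$. Only indices $a$ with $q^a=q$ are considered below. Since $I=\emptyset$, the form $D$ is positive definite. So \eqref{poho} and \eqref{res} give
\begin{equation}\label{two}
x^2-2\sigma xy+y^2\ge2(1+k)x+2y,\qquad0<x\le s:=1+k+\sigma y .
\end{equation}
Thus $y(y-2)\ge x(2s-x)>0$. If $x\ge2$, then $x(2s-x)\ge4(s-1)\ge4\sigma y$, contrary to $y<2+4\sigma$. Hence $x<2$.

\emph{Case 1: $1\notin J^a$ for all $a$.} We use W.~Ding's level set argument (see \cite{ChL}). Let $B$ be a small closed disc about $q$ containing no other point of $\fB\cup Z$. Since $\rho_{1,n}\to0$ uniformly in $B$, we have $f_{1,n}-(1-\sigma)e^{w_{1,n}}\to0$ in $L^1(B)$. Each nonzero $\varrho_2^a$ solves the scalar equation $-\Delta U_2=e^{U_2}(1-\sigma-e^{U_2})$, so $\varrho_2^a\le1-\sigma$ by the maximum principle. Hence the negative part of $f_{2,n}$ tends to $0$ in $L^1(B)$. Therefore
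\[-\Delta w_{1,n}\le(1-\sigma)e^{w_{1,n}}+e_n\ \text{ in }B,\qquad\eta_n:=\|e_n\|_{L^1(B)}\to0 .\]

For $t\ge t_0>\sup_n\max_{\partial B}w_{1,n}$, let $\Omega_t=B\cap\{w_{1,n}>t\}$ and $S(t)=(1-\sigma)\int_{\Omega_t}e^{w_{1,n}}$. The coarea formula and the isoperimetric inequality give, for almost every $t$,
\[-(S+\eta_n)S'\ge(1-\sigma)e^t\int_{\partial\Omega_t}|\nabla w_{1,n}|\int_{\partial\Omega_t}|\nabla w_{1,n}|^{-1}\ge4\pi(1-\sigma)e^t|\Omega_t| .\]
Integration yields
\[\tfrac12S(t_0)^2+\eta_nS(t_0)\ge4\pi(1-\sigma)\int_B(e^{w_{1,n}}-e^{t_0})_+ .\]
Letting $n\to\infty$ and then $t_0\to\infty$, we get $\frac12(4\pi x)^2\ge16\pi^2x$. This contradicts $0<x<2$.

\emph{Case 2: $1\in J^a$ for some $a$.} Write $M^a=(x_a,y_a)$. By Lemma \ref{bubble}(iii),
\[2>x\ge x_a>1+\nu_1^a+\sigma y_a ,\]
so $\nu^a=0$. Since $P(M^a,0)=x_a(x_a-\sigma y_a-2)+y_a(y_a-\sigma x_a-2)>0$, we have $y_a>2+\sigma x_a$. In the same way \eqref{two} gives $y>2+\sigma x$. Consequently
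\[x_a>1+2\sigma,\qquad\sigma<\tfrac12,\qquad y<4 .\]
Any other nonzero limit $\varrho^{a'}$ would have $M_1^{a'}>1$ if $1\in J^{a'}$, and $M_2^{a'}>2$ if $J^{a'}=\{2\}$. Both are excluded, since $x<2$ and $y<4$. With $\theta_1=x-x_a\ge0$ and $\theta_2=y-y_a\ge0$, the identity \eqref{poho} therefore reads
\begin{equation}\label{last}
c_1\theta_1+c_2\theta_2=2kx,\qquad(c_1,c_2)=K(M(q)+M^a)-2\,\one .
\end{equation}
The preceding inequalities give $-2<c_1<2$ and $2<c_2<2+8\sigma$.

If $k=0$, then $x-\sigma y\le1<x_a-\sigma y_a$, so $\theta_1<\sigma\theta_2$. The left side of \eqref{last} is then positive, which is impossible. If $k\ge2$, we use $\theta_2<4\sigma-\sigma x_a\le\sigma(3-2\sigma)<1$. The left side is then less than $2\theta_1+2+8\sigma<2\theta_1+4x_a\le4x$, which is again impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The cases (T), (M), (N) are the cases $|J|=0,1,2$ of Theorem \ref{thm3}. If $J=\{j\}$, then
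\[\tilde K=h_j(\xi)=1-\sigma^2,\qquad\tilde\nu=\tau\nu_1,\qquad\mu_j(\T)=\frac{8\pi\tau\fM}{1-\sigma^2}.\]
If $\tau=0$, the nonnegative measure $\mu_j$ vanishes, so $\fB_j=\emptyset$ and (a) holds. If $\tau\neq0$ and $\fB_j=\emptyset$, then (b) holds. For $j=1$ the convergence is in $C^1(\T)$ by \eqref{fb}. If $\fB_j\ne\emptyset$, we apply Theorem \ref{thm3}(iv).

Part (i) is Lemma \ref{neg}. Part (ii) needs a proof only in case (N), where $\sigma\geq0$. If $w_{1,n}$ blows up without concentrating, then Lemma \ref{cost} and \eqref{flux} give
\[2+4\sigma\le\frac{2\fM\sigma}{1-\sigma^2}.\]
Since $(1+2\sigma)(1-\sigma^2)/\sigma$ is decreasing on $(0,1)$, this means $\sigma\ge\bar\sigma(\fM)$.

For (iii), let $\sigma=0$. If $2\in J$, then $\mu_2=0$, and $\sup_\T w_{2,n}\to-\infty$ as above. If $2\in I$, each $U_2=\ln\varrho^a_2$ solves $-\Delta U_2=e^{U_2}(1-e^{U_2})$ and vanishes at infinity. The maximum principle gives first $U_2\le0$ and then $U_2\equiv0$. Hence $u_{2,n}\to0$ uniformly. Evaluating
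\[-\e_n^2\Delta u_{2,n}=e^{u_{2,n}}(1-e^{u_{2,n}})+O(|\sigma_n|)\]
at the extrema of $u_{2,n}$, we get $\|u_{2,n}\|_{L^\infty}\le C|\sigma_n|$.

In both cases $\mu_2=0$, the second component contributes no point to $\fB$, and $D(\varrho^a-\xi)\ge0$ whenever $1\in J$. If $1\in I$, then $u_{1,n}\to0$ off $Z$ by Theorem \ref{thm3}(iii). If $1\in J$ and $\fB_1=\emptyset$, then (b) holds by \eqref{flux}, and $w_{1,n}-u_0$ converges in $C^1(\T)$ by \eqref{fb}. Otherwise $w_{1,n}$ concentrates, and \eqref{poho} gives $M_1(q)\ge2+2\nu_1(q)$ on $\fB_1$. In this case $\e_n^{-2}e^{u_{1,n}}(1-e^{u_{1,n}})$, the measure used in \cite{L}, has the same limit as $f_{1,n}$ by \eqref{ew}.
\end{proof}

\section{Blow up without concentration}\label{sec4}
We now prove Theorem \ref{thm2}. The solutions consist of a bubble of the first component at a scale $s$, a bubble of the second component at a scale $t\gg s$, and a residual part of the first component on $\T$. All functions in this section are invariant under $x\mapsto ix$.

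Let $p=\frac{1+i}2$ and $Q=(-\frac12,\frac12)^2$. The number $\sigma_*=\bar\sigma(2)$ solves $2\sigma^3+\sigma^2=1$, so $0.65<\sigma_*<0.66$. Put
\[\omega_*=1+2\sigma_*,\quad A_*=8\pi,\quad B_*=8\pi\omega_*=\frac{16\pi\sigma_*}{1-\sigma_*^2},\quad\kappa_*=\frac{\sigma_*B_*}{4\pi}\in(2.9,3.1).\]
The functions
\[Y_{\omega,\lambda}(y)=\frac{8\omega^2\lambda^2|y|^{2\omega-2}}{(1+\lambda^2|y|^{2\omega})^2}\]
satisfy $-\Delta\ln Y=Y$ off the origin and $\int_{\R^2}Y=8\pi\omega$. Let $a_*=Y_{1,1}$, and let $b_*=Y_{\omega_*,\lambda_*}$, where $\lambda_*\in(0,1)$ is chosen so that $b_*(1)=1$.

\begin{lemma}\label{nondeg}
{\rm(i)} Let $1\le\omega<4$. Every continuous invariant solution of $\Delta\varphi+Y_{\omega,\lambda}\varphi=0$ in $\R^2$ with at most logarithmic growth is a multiple of $\zeta=\frac{1-\lambda^2|y|^{2\omega}}{1+\lambda^2|y|^{2\omega}}$. Also $\int Y_{\omega,\lambda}\zeta=0$.

{\rm(ii)} There is an invariant solution of
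\begin{equation}\label{resid}
\Delta w_*+e^{w_*}=4\pi(\kappa_*-2)\delta_0+16\pi\delta_p\quad\text{in }\T
\end{equation}
such that $\Delta\psi+e^{w_*}\psi=0$ has no nonzero bounded invariant solution in $\T$.
\end{lemma}
\begin{proof}
(i) Only the Fourier modes $l=0,4,8,\dots$ occur. The solution in mode $l$ that is regular at the origin is $|y|^l(l+\omega\zeta)$. For $l\ge4$ it grows like $(l-\omega)|y|^l$. The last claim holds because $2Y\zeta=\lambda\partial_\lambda Y$.

(ii) The quotient of $\T$ by $x\mapsto ix$ is a sphere. It has branch points of orders $4,4,2$ at the images of $0,p,\frac12$. Theorem \ref{UYthm} applies to $(\vartheta_1,\vartheta_2,\vartheta_3)=(\frac{\kappa_*-1}4,\frac54,\frac12)$, since $\cos^2\pi\vartheta_1<\frac12$. Writing the pulled back metric as $g_*=\frac12e^{w_*}|dx|^2$, we obtain \eqref{resid}.

Let $\psi$ be a bounded invariant solution of the linearized equation. Then $\psi\in C^2(\T)$, and $\nabla\psi$ vanishes at $0$ and $p$ by symmetry. In the complex coordinate $z$, the function $\Theta=\psi_{zz}-(w_*)_z\psi_z$ is holomorphic off $\{0,p\}$ and bounded, hence constant. Since $\Theta(iz)=-\Theta(z)$, it is zero.

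Together with the equation, this says that $\operatorname{Hess}_{g_*}\psi=-\psi g_*$. On the quotient, $\psi$ is therefore the scalar product of the developing map with a vector of $\R^3$ that is fixed by the monodromy. Rotations about one axis commute, so this vector is zero.
\end{proof}

Let $c_*=e^{w_*}$. By \eqref{resid}, $\int_\T c_*=B_*/\sigma_*-A_*$, and for some constant $k_*$,
\[w_*=G*c_*+(A_*-\sigma_*B_*)G-16\pi G(\cdot-p)+k_* .\]

Let $\mathcal X$ be the space of invariant functions in $L^2(\R^2,(1+|y|)^4dy)$. For $a\in\mathcal X$, put
\[\cL a(y)=-\frac1{2\pi}\int_{\R^2}\ln|y-y'|\,a(y')\,dy',\qquad G_sa(x)=\int_{Q/s}G(x-sy)\,a(y)\,dy .\]
Write $A=\int_{\R^2}a$ and $G(x)=-\frac1{2\pi}\ln|x|+g(x)$. The Cauchy-Schwarz inequality gives the following, uniformly for $a$ in bounded sets of $\mathcal X$. The function $\cL a+\frac A{2\pi}\ln(1+|y|)$ is bounded and tends to $0$ at infinity, and as $s\to0$,
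\begin{equation}\label{Gs}
G_sa(x)=\begin{cases}-\frac A{2\pi}\ln s+\cL a(x/s)+Ag(x)+o(1)&\text{uniformly for }|x|\le\frac14,\\[2pt] AG(x)+o(1)&\text{locally uniformly in }\T\setminus\{0\}.\end{cases}
\end{equation}
Moreover, $a_n\wto a$ in $\mathcal X$ implies $\cL a_n\to\cL a$ locally uniformly.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
\emph{Step 1: a fixed point problem.} Let $\mathcal U$ be a small closed ball about $\mathbf z_*=(a_*,b_*,c_*,k_*,\kappa_*)$ in $\mathcal X\times\mathcal X\times L^2_{\rm inv}(\T)\times\R^2$. For $\mathbf z=(a,b,c,k,\kappa)\in\mathcal U$, let $A=\int a$ and $B=\int b$, and define $\sigma\in(0,1)$ by
\begin{equation}\label{sB}
B=\frac{16\pi\sigma}{1-\sigma^2}.
\end{equation}
For small $t>0$ put $s=t^\kappa$ and
\[w_1=G*c+G_sa-\sigma G_tb-16\pi G(\cdot-p)+k,\qquad w_2=G_tb-\sigma(G*c+G_sa)+k_2,\]
where the constant $k_2$ is fixed by $t^2e^{w_2(t)}=1$. Set
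\[f_j=e^{w_j}\big\{1-e^{-1/t}(e^{w_j}-\sigma e^{w_{3-j}})\big\},\]
and define $\mathcal F_t(\mathbf z)=(a',b',c',k',\kappa')$ by
\begin{gather*}
a'(y)=8e^{-w_1(0)}f_1(sy)1_{\{|sy|<t\}},\qquad b'(y)=t^2f_2(ty)1_{\{ty\in Q\}},\qquad c'=f_11_{\T\setminus B_t(0)},\\
k'=k+A+\int_\T c-\frac B\sigma,\qquad\kappa'=\kappa+\frac{w_1(0)+2\ln s-\ln8}{\ln t}.
\end{gather*}

At a fixed point we have $8e^{-w_1(0)}=s^2$. Hence $G*c+G_sa=G*f_1$ and $G_tb=G*f_2$, with $\int_\T f_1=B/\sigma$ and $\int_\T f_2=B$. By \eqref{sB},
\[-\Delta w_1=f_1-\sigma f_2-16\pi\delta_p,\qquad-\Delta w_2=f_2-\sigma f_1 .\]
Therefore $u_j=w_j+\ln(1-\sigma)-1/t$ solves \eqref{main} with $\e=(1-\sigma)e^{-1/(2t)}$, and its magnetic fields are $f_1,f_2$. Note that $u_j-2\ln\e=w_j-\ln(1-\sigma)$.

\emph{Step 2: the limit $t\to0$.} By \eqref{Gs}, uniformly for $\mathbf z\in\mathcal U$ and $x\in Q$,
\begin{align*}
w_1(x)&=-\frac A{2\pi}\ln(s+|x|)+\frac{\sigma B}{2\pi}\ln(t+|x|)-16\pi G(x-p)+O(1),\\
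w_2(x)&=-\frac B{2\pi}\ln(t+|x|)+\frac{\sigma A}{2\pi}\ln(s+|x|)+k_2+O(1).
\end{align*}
Thus $e^{w_j}\le t^{-C}$, and $e^{-w_j}f_j\to1$ uniformly. We choose $\mathcal U$ so small that $\kappa>2$, $A>7\pi$, $B-\sigma A>7\pi$ and $\sigma B>A$ on $\mathcal U$. Then
\begin{equation}\label{dom}
|a'(y)|+|b'(y)|\le C(1+|y|)^{-7/2},\qquad|c'|\le C,
\end{equation}
and the first majorant belongs to $\mathcal X$. Define $\mathcal F_0$ by the same formula for $k'$ and by
\begin{gather*}
a'=8e^{\cL a-\cL a(0)},\qquad b'=|y|^{\sigma A/2\pi}e^{\cL b-\cL b(1)},\\
c'=e^{G*c+(A-\sigma B)G-16\pi G(\cdot-p)+k},\qquad\kappa'=\kappa+\Big(2-\frac A{2\pi}\Big)\kappa+\frac{\sigma B}{2\pi}.
\end{gather*}

Suppose $\mathbf z_n\wto\mathbf z$ in $\mathcal U$ and $t_n\to0$. By \eqref{Gs} and $s_n/t_n\to0$, the components of $\mathcal F_{t_n}(\mathbf z_n)$ converge almost everywhere to those of $\mathcal F_0(\mathbf z)$. By \eqref{dom} they converge in norm. If instead $t_n\to t>0$, the potentials converge uniformly, and in the same way $\mathcal F_{t_n}(\mathbf z_n)\to\mathcal F_t(\mathbf z)$. Hence $(t,\mathbf z)\mapsto\mathcal F_t(\mathbf z)$ is continuous and compact on $[0,t_0]\times\mathcal U$, and $\mathcal F_t\to\mathcal F_0$ uniformly on $\mathcal U$.

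\emph{Step 3: nondegeneracy.} The functions $\ln a_*-\cL a_*$ and $\ln b_*-4\sigma_*\ln|y|-\cL b_*$ are harmonic and bounded, hence constant. It follows that $\mathcal F_0(\mathbf z_*)=\mathbf z_*$. Differentiation with respect to $\mathbf z$ only introduces logarithmic factors, for which \eqref{dom} leaves room. So $\mathcal F_0$ is Fr\'echet differentiable at $\mathbf z_*$. We claim that $\mathcal F_0'(\mathbf z_*)\dot{\mathbf z}=\dot{\mathbf z}$ implies $\dot{\mathbf z}=0$.

The first equation is $\dot a=a_*\varphi$ with $\varphi=\cL\dot a-\cL\dot a(0)$. By Lemma \ref{nondeg}(i) and $\varphi(0)=0$, we get $\dot a=0$, and so $\dot A=0$.

The second equation is then $\dot b=b_*\varphi$ with $\varphi=4\dot\sigma\ln|y|+\cL\dot b-\cL\dot b(1)$. The function $\varphi-2\dot\sigma\,\partial_\omega\ln Y_{\omega,\lambda_*}|_{\omega=\omega_*}$ is continuous at the origin and solves the linearized equation, so it is a multiple of $\zeta$. Integrating against $b_*$ gives $\dot B=16\pi\dot\sigma$. On the other hand, \eqref{sB} gives
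\[\dot B=\frac{16\pi(1+\sigma_*^2)}{(1-\sigma_*^2)^2}\,\dot\sigma .\]
Hence $\dot\sigma=\dot B=0$. Since $\varphi(1)=0$ and $\zeta(1)\ne0$, we get $\dot b=0$.

The equation for $k$ now gives $\int_\T\dot c=0$. The equation for $c$ gives $\dot c=c_*\psi$ with $\psi=G*\dot c+\dot k$, so $-\Delta\psi=c_*\psi$. By Lemma \ref{nondeg}(ii), $\psi=0$, and thus $\dot c=0$ and $\dot k=0$. The last equation is $-2\dot\kappa=0$. This proves the claim.

\emph{Step 4: conclusion.} By Step 3, $\mathbf z_*$ is an isolated fixed point of $\mathcal F_0$ with Leray-Schauder index $\pm1$. By Step 2, every small ball about $\mathbf z_*$ contains a fixed point of $\mathcal F_t$ once $t$ is small. So there are $t_n\to0$ and fixed points $\mathbf z_n\to\mathbf z_*$.

For the corresponding solutions of \eqref{main}, $\e_n\to0$, $\sigma_n\to\sigma_*$, and $w_1(0)=\ln(8/s_n^2)\to+\infty$. By \eqref{Gs}, $w_1\to w_*$ locally uniformly in $\T\setminus\{0,p\}$. Finally, $f_1\wto A_*\delta_0+c_*\,dx$ and $f_2\wto B_*\delta_0$.
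\end{proof}

\end{document}
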